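\documentclass[10pt]{article}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\nm}[1]{\textbf{\emph{(#1.)}}}
\newcommand{\R}{\mathbb R}
\newcommand{\ri}{\mathrm i}
\newcommand{\hx}{\widehat x}
\newcommand{\ol}{\overline}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\bL}{\mathbf L}
\newcommand{\bV}{\mathbf V}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Optimal bounds for the time-harmonic Maxwell equations\\ in rough monotone media of arbitrary extent}
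\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time-harmonic Maxwell equations in $\R^3$ with radially non-decreasing $L^\infty$ coefficients. On a ball of radius $R$, and at every frequency $\omega$, the solution operator has energy norm at most $\max\{4R\sqrt{\epsilon_0\mu_0}/\pi,\,1/\omega\}$. Both constants are optimal. The ball need not contain the scatterer, only its anisotropic part, and a counterexample shows that this last requirement cannot simply be dropped. The bound is a case of a weighted estimate that assumes no decay of the coefficients at infinity and is optimal at each fixed frequency. For bounded scatterers we also replace the two growth conditions $\gamma_\epsilon>0$, $\gamma_\mu>0$ of Chaumont-Frelet, Moiola and Spence by the sharp condition $\gamma_\epsilon+\gamma_\mu>0$, and we prove well-posedness at the endpoint $\gamma_\epsilon+\gamma_\mu=0$.
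\end{abstract}

\section{Introduction}

\subsection{The Maxwell transmission problem}

A \emph{medium} is a pair $\epsilon,\mu$ of real, symmetric, uniformly positive-definite $3\times3$ matrix fields in $L^\infty(\R^3)$. Given $\omega>0$ and compactly supported $J,K\in L^2(\R^3)^3$, we look for $E,H\in H_{\rm loc}(\curl;\R^3)$ with
\begin{equation}\label{eq:max}
\ri\omega\epsilon E+\nabla\times H=J,\qquad -\ri\omega\mu H+\nabla\times E=K .
\end{equation}
Write $r=|x|$, $\hx=x/r$ and $B_R=\{r<R\}$. The medium is \emph{homogeneous outside $B_R$} if $\epsilon=\epsilon_0I$ and $\mu=\mu_0I$ there, with $\epsilon_0,\mu_0$ positive constants. For such media we put $n_0=\sqrt{\epsilon_0\mu_0}$ and impose the Silver--M\"uller condition
\begin{equation}\label{eq:SM}
\sqrt{\epsilon_0}\,E-\sqrt{\mu_0}\,H\times\hx=O(r^{-2})\quad\text{as }r\to\infty .
\end{equation}

To treat general media, let $\cH$ be the space of pairs $u=(E,H)\in L^2(\R^3)^6$ with the norm $\|u\|^2=\int\epsilon E\cdot\ol E+\mu H\cdot\ol H$. The operator
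\[
M(E,H)=(\ri\epsilon^{-1}\nabla\times H,\,-\ri\mu^{-1}\nabla\times E),\qquad D(M)=H(\curl;\R^3)^2,
\]
is self-adjoint on $\cH$, and \eqref{eq:max} reads $(M-\omega)u=(\ri\epsilon^{-1}J,-\ri\mu^{-1}K)$.

\subsection{Statement of the main results}

\paragraph{Notation.}
When \eqref{eq:max}--\eqref{eq:SM} is uniquely solvable, $N(\omega,R)$ is the smallest constant such that
\[
\int_{B_R}\epsilon E\cdot\ol E+\mu H\cdot\ol H\le N(\omega,R)^2\int_{B_R}\epsilon^{-1}J\cdot\ol J+\mu^{-1}K\cdot\ol K
\]
for all $J,K$ vanishing outside $B_R$. Here $B_R$ need not contain the scatterer.

The symbol $\succeq$ compares quadratic forms, in the sense of distributions if derivatives occur. A medium is \emph{monotone} if $(x\cdot\nabla)\epsilon\succeq0$ and $(x\cdot\nabla)\mu\succeq0$, that is, if $\epsilon$ and $\mu$ are non-decreasing along almost every ray from the origin. It is \emph{aligned} in a set if $\hx$ is an eigenvector of both $\epsilon(x)$ and $\mu(x)$ for almost every $x$ in that set. Isotropic media are aligned everywhere. The \emph{radial index} $n(x)$ is the norm of the linear map $v\mapsto\mu^{1/2}(\hx\times\epsilon^{1/2}v)$, and $n_*=\esssup n$. Thus $n\le\sqrt{|\epsilon||\mu|}$, with equality for isotropic media. A monotone medium that is homogeneous outside a ball has $n_*=n_0$.

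A \emph{weight} is a bounded, integrable, non-increasing function $W\ge0$ on $(0,\infty)$, which we identify with $x\mapsto W(r)$. It is \emph{admissible} for a medium if, for some $R_0\ge0$, $W$ is constant on $(0,R_0)$ and the medium is aligned outside $B_{R_0}$.

\begin{theorem}\nm{Bound for monotone media of arbitrary extent}\label{thm:main}
Let the medium be monotone, and let $W$ be an admissible weight with $W(0+)=1$. Then, for every $\omega>0$,
\begin{equation}\label{eq:main}
\limsup_{\eta\downarrow0}\big\|W^{1/2}(M-\omega-\ri\eta)^{-1}W^{1/2}\big\|_{\cH\to\cH}
\le\max\Big\{\frac{4n_*}{\pi}\int_0^\infty W(r)\,dr,\ \frac1\omega\Big\}.
\end{equation}
\end{theorem}

\begin{cor}\nm{Bound independent of the size of the scatterer}\label{cor:ball}
Let the medium be monotone, aligned outside $B_R$, and homogeneous outside some ball, however large. Then, for every $\omega>0$, \eqref{eq:max}--\eqref{eq:SM} is uniquely solvable and
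\begin{equation}\label{eq:ball}
\frac1\omega\le N(\omega,R)\le\max\Big\{\frac{4n_0R}{\pi},\ \frac1\omega\Big\}.
\end{equation}
In particular, $N(\omega,R)=1/\omega$ whenever $\omega n_0R\le\pi/4$.
\end{cor}

If $B_R$ does contain the scatterer, monotonicity can be relaxed to
\begin{equation}\label{eq:growth}
\epsilon+(x\cdot\nabla)\epsilon\succeq\gamma_\epsilon\,\epsilon,\qquad
\mu+(x\cdot\nabla)\mu\succeq\gamma_\mu\,\mu\qquad\text{in }\R^3,
\end{equation}
where one of $\gamma_\epsilon,\gamma_\mu$ may be negative.

\begin{theorem}\nm{The full range of growth conditions}\label{thm:range}
Let the medium be homogeneous outside $B_R$ and satisfy \eqref{eq:growth}. In (i) and (ii), let $\gamma_\epsilon,\gamma_\mu$ be real constants (necessarily at most $1$), and put $\gamma=\frac12(\gamma_\epsilon+\gamma_\mu)$ and $\alpha_0=\frac12(\gamma_\epsilon-\gamma_\mu)$.

(i) If $\gamma\ge0$, then \eqref{eq:max}--\eqref{eq:SM} is uniquely solvable for every $\omega>0$.

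(ii) If $\gamma>0$, then, for every $\omega>0$,
\begin{equation}\label{eq:range}
N(\omega,R)^2\le\frac1{\gamma^2}\Big(\frac{4n_0R}{\pi}+\frac{|\alpha_0|}{\omega}\Big)^2+\frac1{\omega^2}.
\end{equation}
If also $\alpha_0=0$, then $N(\omega,R)\le\max\{4n_0R/(\pi\gamma),1/\omega\}$.

(iii) If instead $\gamma_\epsilon,\gamma_\mu$ are continuous functions with $\gamma_\epsilon+\gamma_\mu\ge2\gamma$ for a constant $\gamma>0$, then \eqref{eq:max}--\eqref{eq:SM} is uniquely solvable for large $\omega$, and $\limsup_{\omega\to\infty}N(\omega,R)\le4n_0R/(\pi\gamma)$.
\end{theorem}

\begin{theorem}\nm{Sharpness of the constants and of the hypotheses}\label{thm:sharp}

(i) Fix $\omega>0$ and a weight with $W(0+)=1$. The supremum of the left-hand side of \eqref{eq:main}, over monotone media that are aligned everywhere and have $n_*=1$, equals the right-hand side.

(ii) Let $\gamma_\epsilon,\gamma_\mu\le1$ be constants with mean $\gamma>0$, and let $c<1$. Some scalar Lipschitz medium, homogeneous outside $B_R$ and satisfying \eqref{eq:growth}, has $\liminf_{\omega\to\infty}N(\omega,R)\ge 4c\,n_0R/(\pi\gamma)$. For $\gamma_\epsilon=\gamma_\mu=1$, the homogeneous medium has this property with $c=1$.

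(iii) Let $\gamma_\epsilon,\gamma_\mu\le1$ be constants with $\gamma_\epsilon+\gamma_\mu\le0$. Some scalar Lipschitz medium, homogeneous outside $B_R$ and satisfying \eqref{eq:growth}, has $\limsup_{\omega\to\infty}N(\omega,R)/\omega>0$.

(iv) There are no constants $C,k$ such that $N(\omega,R)\le C\omega^{-1}(1+\omega n_0R)^k$ for all $\omega,R>0$ and all monotone media that are homogeneous outside some ball.
\end{theorem}

\subsection{Examples of admissible coefficients}

\begin{example}\nm{Star-shaped obstacles of any size}
Let $\Omega$ be a measurable set that is star-shaped with respect to the origin. Take scalar coefficients equal to $\epsilon_-\le\epsilon_0$ and $\mu_-\le\mu_0$ in $\Omega$, and to $\epsilon_0$ and $\mu_0$ elsewhere. If $\Omega$ is bounded, \eqref{eq:ball} holds for every $R>0$, whatever the diameter of $\Omega$ and the contrast. Theorem \ref{thm:main} also covers unbounded $\Omega$, such as half-spaces, wedges, and cones with rough cross-section.
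\end{example}

\begin{example}\nm{Conditions on the wave speed}
If $\mu=\mu_0I$, one can take $\gamma_\mu=1$, and \eqref{eq:growth} becomes $2\epsilon+(x\cdot\nabla)\epsilon\succeq2\gamma\epsilon$. Here $\epsilon$ may be discontinuous and anisotropic. If $\epsilon$ and $\mu$ are scalar and $C^1$, Theorem \ref{thm:range}(iii) asks only that $\partial_r(rn)\ge\gamma n$ for $n=\sqrt{\epsilon\mu}$.
\end{example}

\subsection{Discussion of the results and their novelty}

\subsubsection{Comparison with earlier Maxwell bounds}

The starting point of this paper is the work of Chaumont-Frelet, Moiola and Spence \cite{CMS}. For monotone media, and for $B_R$ containing the whole scatterer, \cite[Theorem 1.2]{CMS} gives $N\le\sqrt2\max\{4n_0R,1/\omega\}$, while \cite[\S1.4.1]{CMS} gives $N\ge n_0R/\pi$ in the homogeneous medium. Corollary \ref{cor:ball} applies to all these media, including the anisotropic ones, and identifies both constants. Theorem \ref{thm:main} removes the assumption that the scatterer is bounded.

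Under \eqref{eq:growth}, \cite[Theorem 1.1]{CMS} requires Lipschitz coefficients and both $\gamma_\epsilon>0$ and $\gamma_\mu>0$. Theorem \ref{thm:range} requires no regularity. By Theorem \ref{thm:sharp}(iii), it covers exactly those pairs of constants for which \eqref{eq:growth} implies a uniform bound at high frequency.

Other Maxwell results concern different settings. Oltman, Spence, Wunsch and Zou \cite{OSWZ} prove a frequency-uniform bound, with an unspecified constant, outside smooth nontrapping perfect conductors. Waters \cite{Wa} determines when a penetrable ball has a resonance-free strip. D'Ancona and Schnaubelt \cite{DS} treat regular, asymptotically constant scalar coefficients under a condition on the product $\epsilon\mu$.

\subsubsection{Comparison with the Helmholtz equation}

Galkowski, Spence and Wunsch \cite{GSW} showed that, for $C^{1,1}$ nontrapping scalar problems at sufficiently high frequency, the constant in the resolvent bound is $2/\pi$ times the longest time spent by a ray in the ball. The number $4n_0R/\pi$ has this form. Explicit scalar bounds for rough monotone coefficients are in \cite{GPS}. Estimates with radial weights for the free Laplacian are in \cite{BRV}, and estimates on all balls for refractive indices that are not constant at infinity are in \cite{PV}.

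\subsubsection{What is not claimed}

For media that are not homogeneous outside a ball, \eqref{eq:main} bounds every weak limit point as $\eta\downarrow0$, but we do not prove that the limit point is unique. The media in Theorem \ref{thm:sharp}(i) are of this kind; within the smaller class of Corollary \ref{cor:ball}, sharpness is shown for $\omega n_0R\le\pi/4$ and as $\omega\to\infty$. The lower-order terms in \eqref{eq:range} are not claimed to be optimal. The media in Theorem \ref{thm:sharp}(iv) have no common positive lower bound.

\subsubsection{Overview of the proofs}

In \S\ref{sec:mor} we use the multipliers $\epsilon\ol E\times X$ and $\mu\ol H\times X$. For $X=x$ these are the Rellich multipliers of \cite{CMS}; we take a bounded radial field, as in \cite{PV}. The outcome is a smoothness estimate in the sense of Kato \cite{Ka}, which can be read as a bound on the time that a wave dwells in the support of $W$.

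The main step, in \S\ref{sec:abs}, turns dwell-time bounds for a \emph{family} of media into a resolvent bound with no loss in the constant. Along the family, the Cayley transform of the operator moves at a speed controlled by the dwell time, and a resolvent bound holds so long as it turns through an angle less than $\pi$. The family is generated by radial changes of variables, which preserve the form of the Maxwell equations \cite{WP}. No description of the solution at infinity is needed. The link between dwell times and derivatives of scattering phases is classical \cite{Sm}, and the Birman--Schwinger principle is connected with the scattering matrix in \cite{Pu}.

The upper bounds are proved in \S\ref{sec:proofs} and the lower bounds in \S\ref{sec:sharp}. From now on $\epsilon_0=\mu_0=1$. This is achieved by replacing $(E,H,\epsilon,\mu,\omega)$ with $(\sqrt{\epsilon_0}E,\sqrt{\mu_0}H,\epsilon/\epsilon_0,\mu/\mu_0,n_0\omega)$, which divides $N$ by $n_0$.

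\section{Morawetz-type inequalities}\label{sec:mor}

\subsection{The inequalities for $L^\infty$ coefficients}

For a bounded, real, Lipschitz vector field $X$ and a bounded matrix field $a$, define the distribution
\[
\cL_Xa=(X\cdot\nabla)a+(\nabla\cdot X)a-(DX)a-a(DX)^{T},
\]
where $(DX)_{kl}=\partial_lX_k$ and the first two terms together mean $\partial_k(X_ka)$.

\begin{lemma}\nm{Rellich-type inequality}\label{lem:rellich}
Let $a$ and $G$ be bounded, real and symmetric, with $a$ uniformly positive definite and $\cL_Xa\succeq G$. If $v\in H(\curl;\R^3)$ and $\nabla\cdot(av)=0$, then
\[
\int Gv\cdot\ol v\le2\Re\int(\nabla\times v)\cdot(a\ol v\times X).
\]
\end{lemma}

\begin{proof}
Suppose first that $a\in W^{1,\infty}$ and $v\in H^1$. We have
$(\nabla\times v)\cdot(a\ol v\times X)=(a\ol v)_lX_k(\partial_lv_k-\partial_kv_l)$.
Integrate both terms by parts, using $\nabla\cdot(a\ol v)=0$ in the first and the symmetry of $a$ in the second. This gives
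\begin{equation}\label{eq:rellich}
2\Re\int(\nabla\times v)\cdot(a\ol v\times X)=\int(\cL_Xa)v\cdot\ol v .
\end{equation}

In general, let $a_j=\varphi_j*a$, with $\varphi_j\ge0$ a standard mollifier. The commutator $\cL_Xa_j-\varphi_j*\cL_Xa$ is bounded in $L^\infty$, because $|X(x)-X(y)||\nabla\varphi_j(x-y)|$ has bounded integral in $y$. It tends to $0$ in $L^1_{\rm loc}$ by the Friedrichs commutator lemma \cite[Lemma II.1]{DL}. Hence $\cL_Xa_j\succeq G_j$, where the $G_j$ are uniformly bounded and, along a subsequence, converge to $G$ almost everywhere.

Let $w_j$ be the projection of $v$ onto the $L^2$ closure of $\nabla C_c^\infty$, orthogonal for the weight $a_j$. Then $\int a_jw_j\cdot\ol{w_j}=\int(a_j-a)v\cdot\ol{w_j}$, so $w_j\to0$ in $L^2$. The field $v_j=v-w_j$ has the same curl as $v$, and $\nabla\cdot(a_jv_j)=0$. It lies in $H^1$: writing $v_j=w+\nabla\phi$ with $\nabla\cdot w=0$, we have $w\in H^1$, and elliptic regularity applies to $\nabla\cdot(a_j\nabla\phi)=-\nabla\cdot(a_jw)\in L^2$. Apply \eqref{eq:rellich} to $a_j,v_j$, use $\cL_Xa_j\succeq G_j$, and let $j\to\infty$.
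\end{proof}

The kernel of $M$ is the closure of $(\nabla C_c^\infty)^2$. We put
\[
\cD=D(M)\cap(\ker M)^\perp=\{u\in D(M):\nabla\cdot(\epsilon E)=\nabla\cdot(\mu H)=0\}.
\]

\begin{lemma}\nm{Morawetz-type inequality}\label{lem:mor}
Let $X=f(r)\hx$, where $f\ge0$ is bounded and Lipschitz with $f(0)=0$. Suppose that $\cL_X\epsilon\succeq G_\epsilon$ and $\cL_X\mu\succeq G_\mu$, with $G_\epsilon,G_\mu$ bounded, real and symmetric. For real $\alpha\in W^{1,\infty}(\R^3)$ define
\begin{equation}\label{eq:T}
T(E,H)=\big(2\ri\,\mu H\times X+\omega^{-1}\alpha E,\ -2\ri\,\epsilon E\times X-\omega^{-1}\alpha H\big).
\end{equation}
Then $\|T\|\le\esssup(2nf+|\alpha|/\omega)$ and, for $u\in\cD$,
\begin{equation}\label{eq:mor}
\int(G_\epsilon-\alpha\epsilon)E\cdot\ol E+(G_\mu+\alpha\mu)H\cdot\ol H+\frac1\omega\Im\big(\nabla\alpha\cdot E\times\ol H\big)\le\Re\langle(M-\omega)u,Tu\rangle .
\end{equation}
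\end{lemma}

\begin{proof}
The bound on $T$ follows from the definition of $n$. Define $J,K$ by \eqref{eq:max}. Applying Lemma \ref{lem:rellich} to $E$ and to $H$ gives
\[
\int G_\epsilon E\cdot\ol E+G_\mu H\cdot\ol H\le2\Re\int K\cdot(\epsilon\ol E\times X)+J\cdot(\mu\ol H\times X),
\]
since the terms containing $\omega$ add up to $2\Re\{\ri\omega(\zeta+\ol\zeta)\}=0$, where $\zeta=\mu H\cdot(\epsilon\ol E\times X)$. Next,
\[
\nabla\cdot(E\times\ol H)=K\cdot\ol H-E\cdot\ol J+\ri\omega(\mu H\cdot\ol H-\epsilon E\cdot\ol E).
\]
Multiplying by $\alpha/\omega$, integrating and taking imaginary parts, we find
\[
\int\alpha(\mu H\cdot\ol H-\epsilon E\cdot\ol E)+\frac1\omega\Im(\nabla\alpha\cdot E\times\ol H)=-\frac1\omega\Im\int\alpha(K\cdot\ol H+J\cdot\ol E).
\]
The sum of the first and last displays is \eqref{eq:mor}.
\end{proof}

\subsection{Dwell-time bounds}

Let $\Pi_N=\hx\hx^T$ and $\Pi_T=I-\Pi_N$. Matrices act on $u=(E,H)$ by acting on $E$ and on $H$. For $X=f(r)\hx$ we have $DX=f'\Pi_N+(f/r)\Pi_T$. If $a$ commutes with $DX$, then
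\begin{equation}\label{eq:lie}
\cL_Xa=\frac fr\,(x\cdot\nabla)a+Q[f]\,a,\qquad Q[f]:=f'\,\Pi_T+\Big(\frac{2f}r-f'\Big)\Pi_N ,
\end{equation}
away from the origin. An inequality $\cL_Xa\succeq G$ there extends across the origin by a cut-off argument, because $|X|\le Cr$.

For a weight $W$, put $F(r)=\int_0^rW$ and $Q_W=Q[F]$. Since $F/r\ge W$, we have $Q_W\succeq WI$. If $W$ is admissible, then at almost every point either $F/r=W$ or the medium is aligned. Hence $\epsilon$ and $\mu$ commute with $Q_W$ and with $D(F\hx)$. We say that the medium has \emph{dwell time at most $\tau$} for $W$ at frequency $\omega$ if
\begin{equation}\label{eq:dwell}
\langle Q_Wu,u\rangle\le\tau\,\|u\|\,\|(M-\omega)u\|\qquad\text{for all }u\in\cD .
\end{equation}
Any $u\in D(M)$ splits as $u_1+u_0$ with $u_1\in\cD$ and $u_0\in\ker M$, and $(M-\omega)u=(M-\omega)u_1-\omega u_0$ is an orthogonal sum. So \eqref{eq:dwell} implies
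\begin{equation}\label{eq:dwell2}
\|Q_W^{1/2}u\|\le\big(\tau\|u\|\|(M-\omega)u\|\big)^{1/2}+\omega^{-1}\|Q_W\|^{1/2}\|(M-\omega)u\|\qquad\text{for all }u\in D(M).
\end{equation}

\begin{lemma}\nm{Monotone media}\label{lem:dwellA}
A monotone medium has dwell time at most $2n_*\int_0^\infty W$ for every admissible weight $W$, at every frequency.
\end{lemma}

\begin{proof}
Use Lemma \ref{lem:mor} with $f=F$ and $\alpha=0$. By \eqref{eq:lie}, we may take $G_\epsilon=Q_W\epsilon$ and $G_\mu=Q_W\mu$.
\end{proof}

\begin{lemma}\nm{Media satisfying the growth conditions}\label{lem:dwellB}
Let the medium be homogeneous outside $B_R$, let $W=1_{(0,R)}$, and let $\gamma\ge0$.

(a) Suppose that \eqref{eq:growth} holds with constants $\gamma_\epsilon=\gamma+\alpha_0$, $\gamma_\mu=\gamma-\alpha_0$. Then there is an operator \eqref{eq:T}, with $X=x$ and $\alpha=\alpha_0$ in $B_R$, such that
\[
\gamma\langle Q_Wu,u\rangle\le\Re\langle(M-\omega)u,Tu\rangle\quad(u\in\cD),\qquad\|T\|\le2R+\frac{\pi|\alpha_0|}{2\omega}.
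\]

(b) Suppose that \eqref{eq:growth} holds with $\gamma_\epsilon=\gamma+\alpha$, $\gamma_\mu=\gamma-\alpha$, where $\alpha\in C_c^\infty(B_R)$. Then the dwell time is at most $(2R+C/\omega)/(\gamma-C/\omega)$ whenever $\gamma\omega>C$. Here $C$ depends only on $\|\alpha\|_{W^{1,\infty}}$ and on lower bounds for $\epsilon$ and $\mu$.
\end{lemma}

\begin{proof}
Here $Q_W=I$ in $B_R$ and $Q_W=(2R/r)\Pi_N$ outside. Integrating \eqref{eq:growth} along rays gives $\epsilon(x)\preceq\exp\big(\int_r^R(1-\gamma_\epsilon(t\hx))\,dt/t\big)I$ in $B_R$, and likewise for $\mu$. Therefore
\begin{equation}\label{eq:rn}
rn\le r(R/r)^{1-\gamma}\le R\quad\text{in }B_R .
\end{equation}
The distribution $(x\cdot\nabla)\epsilon+(1-\gamma_\epsilon)\epsilon$ is a non-negative measure. Restricting it to $\ol{B_R}$ shows that $(x\cdot\nabla)\epsilon\succeq(\gamma_\epsilon-1)1_{B_R}\epsilon$, and likewise for $\mu$. If $f=r$ on $[0,R]$, then by \eqref{eq:lie} we may take $G_\epsilon=\gamma_\epsilon\epsilon$, $G_\mu=\gamma_\mu\mu$ in $B_R$, and $G_\epsilon=G_\mu=Q[f]$ outside.

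For (b), take $f=\min\{r,R\}$ in Lemma \ref{lem:mor}, bound the term containing $\nabla\alpha$ by $C\omega^{-1}\|1_{B_R}u\|^2$, and use \eqref{eq:rn}.

For (a), take
\[
\theta=\min\{2\omega(r-R)_+,\pi/2\},\qquad f=\min\{r,R\}+\frac{|\alpha_0|\theta}{2\omega},\qquad\alpha=\alpha_0\cos\theta .
\]
The bound on $T$ follows from \eqref{eq:rn} and $\theta+\cos\theta\le\pi/2$. In $B_R$ the integrand in \eqref{eq:mor} equals $\gamma(\epsilon E\cdot\ol E+\mu H\cdot\ol H)$. Where $\theta=\pi/2$ it equals $(2f/r)|\Pi_Nu|^2\ge\gamma(2R/r)|\Pi_Nu|^2$.

In the remaining layer $f'=|\alpha_0|$. With $e=|\Pi_TE|$ and $h=|\Pi_TH|$, the tangential components contribute at least
\[
|\alpha_0|\big(e^2+h^2-|e^2-h^2|\cos\theta-2eh\sin\theta\big)\ge0 .
\]
The normal components contribute at least $|\Pi_Nu|^2$ times
\[
\frac{2f}r-2|\alpha_0|=\frac{2R}r(1-|\alpha_0|)\ge\gamma\,\frac{2R}r ,
\]
because $\gamma+|\alpha_0|=\max\{\gamma_\epsilon,\gamma_\mu\}\le1$.
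\end{proof}

\section{From dwell-time bounds to resolvent bounds}\label{sec:abs}

\subsection{Two lemmas on self-adjoint operators}

\begin{lemma}\nm{Rotation of the Cayley transform}\label{lem:cayley}
Let $L_0$ be self-adjoint on a Hilbert space. Let $V_s$, $|s|\le\delta$, be bounded self-adjoint operators, $C^1$ in $s$ for the operator norm, with $V_0=0$ and $\dot V_s\ge0$. Put $L_s=L_0-V_s$, and suppose that $\eta>0$ satisfies
\begin{equation}\label{eq:angle}
\Theta:=\int_{-\delta}^{\delta}2\eta\,\big\|\dot V_s^{1/2}(L_s-\ri\eta)^{-1}\big\|^2\,ds<\pi .
\end{equation}
If $\kappa>0$ and $Y$ is a bounded operator with $\kappa Y^*Y\le V_\delta$ and $\kappa Y^*Y\le-V_{-\delta}$, then
\[
\|Y(L_0-\ri\eta)^{-1}Y^*\|\le1/\kappa .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $G_s=(L_s-\ri\eta)^{-1}$. The operator $S_s=(L_s+\ri\eta)G_s=1+2\ri\eta G_s$ is unitary, and $\dot S_s=2\ri\eta G_s\dot V_sG_s$. Since $G_s$ is normal, $\|G_s\dot V_s^{1/2}\|=\|\dot V_s^{1/2}G_s\|$, so $\|\dot S_s\|$ is at most the integrand in \eqref{eq:angle}. For a unit vector $a$, the curve $s\mapsto S_sa$ lies on the unit sphere and has length at most $\Theta$. The angle between any two of its points is therefore at most $\Theta$. Hence, for all $a$,
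\begin{equation}\label{eq:sum}
\|(S_s+S_{-s})a\|\ge2\cos(\Theta/2)\|a\|,\qquad0\le s\le\delta .
\end{equation}

\emph{Step 2.} For $0\le s\le\delta$, consider the self-adjoint operator
\[
\bL_s=\begin{pmatrix}L_s&-\ri\eta\\ \ri\eta&-L_{-s}\end{pmatrix}=\bL_0-\bV_s,\qquad
\bV_s=\begin{pmatrix}V_s&0\\0&-V_{-s}\end{pmatrix}\ge0 .
\]
Suppose that $\bL_s(v,w)=(g_1,g_2)$, and put $a=(L_s-\ri\eta)v$ and $b=(L_{-s}-\ri\eta)w$. Then
\[
a+b=g_1-g_2,\qquad S_sa-S_{-s}b=g_1+g_2 .
\]
So $(S_s+S_{-s})a=g_1+g_2+S_{-s}(g_1-g_2)$. By \eqref{eq:sum}, the norms of $a$ and $b$, and hence of $v$ and $w$, are bounded by a multiple of $\|(g_1,g_2)\|$. Being self-adjoint, $\bL_s$ is invertible.

\emph{Step 3.} Let $\mathbf K_s=\bV_s^{1/2}\bL_0^{-1}\bV_s^{1/2}$. Since $1-\bV_s\bL_0^{-1}=\bL_s\bL_0^{-1}$ is invertible, $1$ is not in the spectrum of $\mathbf K_s$. The top of this spectrum is continuous in $s$ and vanishes at $s=0$. Thus $\mathbf K_\delta\le1$.

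Let $\mathbf Y=Y\oplus Y$. Since $\kappa\mathbf Y^*\mathbf Y\le\bV_\delta$, there is a contraction $\mathbf C$ with $\sqrt\kappa\,\mathbf Y=\mathbf C\bV_\delta^{1/2}$. Consequently $\kappa\mathbf Y\bL_0^{-1}\mathbf Y^*=\mathbf C\mathbf K_\delta\mathbf C^*\le1$. Conjugation by the unitary map $(v,w)\mapsto2^{-1/2}(v+w,v-w)$ turns this inequality into
\[
\kappa\begin{pmatrix}0&YG_0Y^*\\ YG_0^*Y^*&0\end{pmatrix}\le1 ,
\]
which says that $\kappa\|YG_0Y^*\|\le1$.
\end{proof}

\begin{lemma}\nm{Small absorption}\label{lem:eta}
Let $L$ be self-adjoint and $Z$ bounded, and put $[v]=\|v\|+C\|Zv\|$. Suppose that
\[
\|Zu\|\le\big(\tau[u][Lu]\big)^{1/2}+C\|Lu\|\qquad\text{for all }u\in D(L).
\]
Then $2\eta\|Z(L-\ri\eta)^{-1}\|^2\le\tau+o(1)$ as $\eta\downarrow0$, uniformly for bounded $\tau$, $C$ and $\|Z\|$.
\end{lemma}

\begin{proof}
Let $\sigma=\eta^{1/4}\le1$ and $P=1_{[-\sigma,\sigma]}(L)$. For $v$ in the range of $P$, the hypothesis gives $\|Zv\|=O(\sigma^{1/2})\|v\|$, and so $[v]=(1+O(\sigma^{1/2}))\|v\|$. Let $\|g\|=1$ and $u=P(L-\ri\eta)^{-1}g$. Both $u$ and $Lu$ lie in the range of $P$, and $2\eta\|u\|\|Lu\|\le\|Lu\|^2+\eta^2\|u\|^2\le1$. Also $\|(1-P)(L-\ri\eta)^{-1}\|\le1/\sigma$. Therefore
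\[
\sqrt{2\eta}\,\|Z(L-\ri\eta)^{-1}g\|\le\sqrt\tau\,\big(1+O(\sigma^{1/2})\big)+C\sqrt{2\eta}+\sqrt{2\eta}\,\|Z\|/\sigma .\qedhere
\]
\end{proof}

\subsection{Radial deformations of the medium}

We use the standard transformation rule for the Maxwell equations. Let $\Phi$ be an orientation-preserving bi-Lipschitz map of $\R^3$, and define the push-forward of a coefficient $a$ by
\begin{equation}\label{eq:push}
(\Phi_*a)\circ\Phi=\frac{D\Phi\,a\,D\Phi^T}{\det D\Phi}.
\end{equation}
Then $\widetilde u\mapsto D\Phi^T(\widetilde u\circ\Phi)$ is unitary from the energy space of $(\Phi_*\epsilon,\Phi_*\mu)$ onto that of $(\epsilon,\mu)$, and it intertwines the two Maxwell operators.

Let $W\le1$ be an admissible weight. For $|s|<1$ put
\[
\rho_s(r)=r+sF(r),\qquad\Phi_s(x)=\rho_s(r)\hx,\qquad
(\epsilon_s,\mu_s)=(\epsilon,\mu)\circ\Phi_s^{-1},\qquad W_s\circ\rho_s=\frac W{1+sW}.
\]
The function $t\mapsto t/(1+st)$ increases on $[0,1]$. So $W_s$ is an admissible weight for the \emph{deformed medium} $(\epsilon_s,\mu_s)$, and $\int_0^{\rho_s(r)}W_s=F(r)$.

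\begin{proposition}\nm{Dwell-time bounds imply a resolvent bound}\label{prop:key}
Let $0<\delta<1$ and $\omega>0$. Suppose that, for $|s|\le\delta$, the deformed medium has dwell time at most $\tau(s)$ for $W_s$ at frequency $\omega$, where $\tau$ is continuous and $\omega\int_{-\delta}^\delta\tau(s)\,ds<\pi$. Then, for all sufficiently small $\eta>0$,
\[
\big\|W^{1/2}(M-\omega-\ri\eta)^{-1}W^{1/2}\big\|\le\frac1{\omega\delta}.
\]
\end{proposition}

\begin{proof}
Put $A=F/r$, so that $W\le A\le1$ and $D\Phi_s=(1+sW)\Pi_N+(1+sA)\Pi_T$. Define
\[
q_s=(\det D\Phi_s)(D\Phi_s)^{-2}=(1+sW)\,\Pi_T+\frac{(1+sA)^2}{1+sW}\,\Pi_N .
\]
By admissibility, $D\Phi_s$ and $q_s$ commute with $\epsilon$ and $\mu$. Thus $q_s$ is a smooth family of positive invertible operators on $\cH$, and $\Phi_s$ pushes the medium $(q_s\epsilon,q_s\mu)$ forward to the deformed medium. Moreover
\begin{equation}\label{eq:qdot}
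\dot q_sq_s^{-1}=\frac W{1+sW}\,\Pi_T+\Big(\frac{2A}{1+sA}-\frac W{1+sW}\Big)\Pi_N=Q_{W_s}\circ\Phi_s .
\end{equation}

Let $L_s=M-\omega q_s$. The medium $(q_s\epsilon,q_s\mu)$ has energy norm $\|q_s^{1/2}\cdot\|$ and Maxwell operator $q_s^{-1}M$. Hence \eqref{eq:dwell2} for the deformed medium, pulled back by $\Phi_s$, reads
\[
\|\dot q_s^{1/2}u\|\le\big(\tau(s)\,\|q_s^{1/2}u\|\,\|q_s^{-1/2}L_su\|\big)^{1/2}+C\|L_su\|,\qquad u\in D(M).
\]
Here and below constants are independent of $s\in[-\delta,\delta]$. The normal coefficient in \eqref{eq:qdot} is at least $A/(1+sA)$. So $\dot q_s\succeq c(W\Pi_T+A\Pi_N)$ with $c>0$, while $q_s^{\pm1}\preceq I+C(W\Pi_T+A\Pi_N)$. It follows that $\|q_s^{\pm1/2}v\|\le\|v\|+C\|\dot q_s^{1/2}v\|$. Lemma \ref{lem:eta} now gives, uniformly in $s$,
\[
2\eta\|\dot q_s^{1/2}(L_s-\ri\eta)^{-1}\|^2\le\tau(s)+o(1).
\]
Therefore \eqref{eq:angle} holds for $V_s=\omega(q_s-I)$ when $\eta$ is small. Finally, $A\ge W$ gives $q_\delta\succeq(1+\delta W)I$ and $q_{-\delta}\preceq(1-\delta W)I$. Apply Lemma \ref{lem:cayley} with $Y=W^{1/2}$ and $\kappa=\omega\delta$.
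\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:range} and Corollary \ref{cor:ball}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

The map $\Phi_s$ preserves each ray and its orientation. So every deformed medium is monotone and has the same $n_*$ as the original one. Also $\int W_s=\int W$. By Lemma \ref{lem:dwellA} we can take $\tau(s)=2n_*\int W$. Proposition \ref{prop:key} then applies to every $\delta<1$ with $4\omega\delta n_*\int W<\pi$. The infimum of $1/(\omega\delta)$ over these $\delta$ is the right-hand side of \eqref{eq:main}. \qed

\subsection{Proof of Theorem \ref{thm:range}}

We use three facts about a medium that is homogeneous outside $B_R$.

\smallskip
(F1) \emph{The solutions of \eqref{eq:max}--\eqref{eq:SM} with $J=K=0$ are exactly the elements of $\ker(M-\omega)$. They vanish outside $B_R$ and form a finite-dimensional subspace of $\cD$.} Indeed, such a solution has zero energy flux through every sphere of radius greater than $R$, so it vanishes outside $B_R$ by Rellich's lemma \cite[Chapters 2 and 6]{CK}. The same lemma applies to $L^2$ eigenfunctions. The dimension is finite because bounded subsets of $\cD$ (for the graph norm) with fixed compact support are precompact in $L^2$ \cite{We}.

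(F2) \emph{If $\ker(M-\omega)=\{0\}$, then \eqref{eq:max}--\eqref{eq:SM} is uniquely solvable.} This is the Fredholm alternative \cite[Theorem 2.10]{PWW}.

(F3) \emph{Suppose also that $1_{B_R}(M-\omega-\ri\eta)^{-1}1_{B_R}$ stays bounded as $\eta\downarrow0$. Then, for $g$ vanishing outside $B_R$, $u_\eta=(M-\omega-\ri\eta)^{-1}g$ converges weakly in $L^2_{\rm loc}$ to the outgoing solution of $(M-\omega)u=g$.} To see this, move the terms containing $\epsilon-I$ and $\mu-I$ to the right-hand side. Then $u_\eta$ is the free Green's tensor at frequency $\omega+\ri\eta$ applied to a source that is bounded in $L^2(B_R)$. Every weak limit point is thus given by the outgoing Green's tensor, so it solves \eqref{eq:max}--\eqref{eq:SM}. Uniqueness gives convergence.

\smallskip
\emph{Proof of (i).} Let $\mathcal N=\ker(M-\omega)$, and let $T$ be as in Lemma \ref{lem:dwellB}(a). The Hermitian form
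\[
\mathfrak c(u,v)=\langle(M-\omega)u,Tv\rangle+\langle Tu,(M-\omega)v\rangle
\]
is non-negative on $\cD$. If $u\in\mathcal N$, then $\mathfrak c(u,u)=0$. By the Cauchy--Schwarz inequality, $\langle Tu,(M-\omega)v\rangle=\mathfrak c(u,v)=0$ for all $v\in\cD$. Hence $PTu\in\mathcal N$, where $P$ is the orthogonal projection onto $(\ker M)^\perp$.

Suppose that $\mathcal N\ne\{0\}$. By (F1), $PT$ has an eigenvector $u=(E,H)\in\mathcal N$, so $Tu-tu\in\ker M$ for some $t\in\mathbb C$. Put $b=\nabla\times E=\ri\omega\mu H$. As $u$ vanishes outside $B_R$, the first component of $\omega Tu$ is $2b\times x+\alpha_0E$. Taking the curl and using $\nabla\cdot b=0$, we obtain
\[
2(x\cdot\nabla)b+(4+\alpha_0-\omega t)\,b=0 .
\]
So $b$ is a homogeneous distribution. It is an $L^2$ function with compact support, and therefore $b=0$. Then $H=0$ and $E=0$, a contradiction. Now use (F2).

\smallskip
\emph{Proof of (ii).} Take $W=1_{(0,R)}$. Then $(\epsilon_s,\mu_s)(x)=(\epsilon,\mu)(x/(1+s))$, which satisfies \eqref{eq:growth} with the same constants, and $W_s=(1+s)^{-1}1_{(0,(1+s)R)}$. By Lemma \ref{lem:dwellB}(a), with radius $(1+s)R$, we can take
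\[
\tau(s)=\frac1\gamma\Big(2R+\frac{\pi|\alpha_0|}{2\omega(1+s)}\Big).
\]
Proposition \ref{prop:key} and (F3) give $N(\omega,R)\le1/(\omega\delta)$ whenever $0<\delta<1$ and
\begin{equation}\label{eq:delta}
\frac4\pi\,\omega R\,\delta+|\alpha_0|\artanh\delta<\gamma .
\end{equation}
For $\alpha_0=0$ this is the second assertion. In general $\delta\le\artanh\delta\le\delta/\sqrt{1-\delta^2}$. So \eqref{eq:delta} holds as soon as $\delta^{-2}>1+\gamma^{-2}(4\omega R/\pi+|\alpha_0|)^2$, which proves \eqref{eq:range}.

\smallskip
\emph{Proof of (iii).} Fix $R'>R$ and $0<\gamma'<\gamma$. The conditions \eqref{eq:growth} hold with $\gamma\pm\alpha$ in place of $\gamma_\epsilon,\gamma_\mu$, where $\alpha=\frac12(\gamma_\epsilon-\gamma_\mu)$. Outside $\ol{B_R}$ they just say that $\gamma+|\alpha|\le1$. They therefore persist if $\alpha$ is multiplied by a cut-off in $C_c^\infty(B_{R'};[0,1])$ equal to $1$ near $\ol{B_R}$. By uniform approximation, they hold with $\gamma'\pm\alpha'$ for some $\alpha'\in C_c^\infty(B_{R'})$.

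For large $\omega$, Lemma \ref{lem:dwellB}(b) and (F1) give $\ker(M-\omega)=\{0\}$, so (F2) applies. Applied to the deformed media for $W=1_{(0,R')}$, the same lemma gives $\tau(s)=2R'/\gamma'+O(1/\omega)$, uniformly for $|s|\le\frac12$. Proposition \ref{prop:key} and (F3) yield
\[
N(\omega,R)\le N(\omega,R')\le\frac{4R'}{\pi\gamma'}+O(1/\omega).
\]
Let $\omega\to\infty$, and then $R'\to R$ and $\gamma'\to\gamma$. \qed

\subsection{Proof of Corollary \ref{cor:ball}}

Unique solvability follows from Theorem \ref{thm:range}(i), applied in a ball containing both $B_R$ and the scatterer. Theorem \ref{thm:main} shows that (F3) applies in that ball. The upper bound then follows from Theorem \ref{thm:main} with $W=1_{(0,R)}$, by weak lower semicontinuity of the norm. For the lower bound, take $u=(\nabla p,0)$ with $0\ne p\in C_c^\infty(B_R)$; then $(M-\omega)u=-\omega u$. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

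\subsection{Test fields in spherically symmetric media}

Let $\epsilon=\epsilon_T(r)\Pi_T+\epsilon_N(r)\Pi_N$, and similarly for $\mu$, so that $n=\sqrt{\epsilon_T\mu_T}$. Let $Y_\ell$ be a real normalised spherical harmonic of degree $\ell\ge1$. Put $\lambda=\ell(\ell+1)$ and $U=\lambda^{-1/2}\nabla_{S}Y_\ell$, with $\nabla_S$ the gradient on the unit sphere. For a complex frequency $z\neq0$ and functions $e(r),h(r)$, define $u=(E,H)$ by
\begin{equation}\label{eq:mode}
E=\frac er\,\hx\times U,\qquad H=-\frac hr\,U-\frac{\sqrt\lambda\,e}{\ri z\mu_Nr^2}\,Y_\ell\,\hx .
\end{equation}
For $r>0$ these fields solve \eqref{eq:max} at frequency $z$, with
\begin{equation}\label{eq:ode}
K=-\big(e'-\ri z\mu_Th\big)\frac Ur,\qquad
J=-\Big(h'-\ri z\Big(\epsilon_T-\frac\lambda{z^2\mu_Nr^2}\Big)e\Big)\frac{\hx\times U}r .
\end{equation}

Let $(e^\pm,h^\pm)$ solve the system obtained by setting $J=K=0$. Fix $0<r_0<r_1$ and a weight with $W(r_1-)>0$. Put
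\[
t(r)=\int_{r_0}^rnW,\qquad t_1=t(r_1),\qquad\vartheta=\frac\pi4\Big(1-\frac t{t_1}\Big)\quad\text{on }[r_0,r_1],
\]
and extend $\vartheta$ continuously by constants. Define $u$ by \eqref{eq:mode} with
\[
(e,h)=\cos\vartheta\,(e^+,h^+)+\sin\vartheta\,(e^-,h^-).
\]
For $r<r_0$ this is a multiple of the sum of the two solutions, and for $r>r_1$ it is $(e^+,h^+)$. Suppose that in some limit, with $\epsilon_T$ and $\mu_T$ fixed, we have uniformly on $[r_0,r_1]$
\begin{equation}\label{eq:travel}
\sqrt{\epsilon_T}\,e^\pm=\pm\sqrt{\mu_T}\,h^\pm+o(1),\qquad\epsilon_T|e^\pm|^2=n+o(1).
\end{equation}
By the parallelogram law, $\epsilon_T|e|^2+\mu_T|h|^2=2n+o(1)$. Only the terms containing $\vartheta'$ survive in \eqref{eq:ode}, and in the same way their radial density is $2\vartheta'^2/n+o(1)$. Hence
\begin{equation}\label{eq:ratio}
\|W^{1/2}u\|^2\ge2t_1+o(1),\qquad\|W^{-1/2}(M-z)u\|^2=2t_1\Big(\frac\pi{4t_1}\Big)^2+o(1).
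\end{equation}
The ratio of the two norms is thus at least $4t_1/\pi+o(1)$.

\subsection{Proof of Parts (i)--(iii)}

\emph{Part (i).} For any medium, the fields $(\nabla p,0)$ with $p$ supported near the origin show that the left-hand side of \eqref{eq:main} is at least $1/\omega$.

Now take $\epsilon=\mu=\Pi_T+\Lambda\Pi_N$, with $\Lambda$ a large constant. This medium is monotone and aligned, and $n=1$. Let $\ell=1$, $z=\omega+\ri\eta$, $\nu=(1/4+2/\Lambda)^{1/2}$, and
\[
e^+=\sqrt{\pi zr/2}\,H^{(1)}_\nu(zr),\qquad e^-=\sqrt{\pi zr/2}\,H^{(2)}_\nu(zr),\qquad h^\pm=(e^\pm)'/(\ri z).
\]
The test field decays exponentially at infinity. Near the origin $e$ is a multiple of $\sqrt rJ_\nu(zr)$, so $u=O(r^{\nu-3/2})$ is square integrable. No non-zero distribution in $H^{-1}(\R^3)$ is supported at a point, and therefore $u\in D(M)$. As $\eta\to0$ and then $\Lambda\to\infty$, $e^\pm\to\mp\ri e^{\pm\ri\omega r}$ in $C^1([r_0,r_1])$, which gives \eqref{eq:travel}. By \eqref{eq:ratio}, the supremum is at least $\frac4\pi\int_{r_0}^{r_1}W$. Let $[r_0,r_1]$ exhaust the interior of the support of $W$.

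\smallskip
\emph{Part (ii).} Let $0<r_0<R$, and put
\begin{equation}\label{eq:power}
\beta=\min\{1,\max\{r,r_0\}/R\},\qquad\epsilon=\beta^{\gamma_\epsilon-1},\qquad\mu=\beta^{\gamma_\mu-1}.
\end{equation}
This medium satisfies \eqref{eq:growth}. Take $\ell=1$, $z=\omega$, $r_1=R$ and $W=1_{(0,R)}$. Let $(e^+,h^+)$ be the solution with $e^+=e^{\ri\omega r}(1+\ri/(\omega r))$ for $r>R$; it is outgoing. Put $(e^-,h^-)=(\ol{e^+},-\ol{h^+})$. The solution that is regular at the origin can be chosen with $e$ real and $h$ imaginary. So, after multiplying $(e^+,h^+)$ by a constant of modulus one and $(e^-,h^-)$ by its conjugate, the sum of the two solutions is regular. The test field then solves \eqref{eq:max}--\eqref{eq:SM} with sources in $B_R$.

To check \eqref{eq:travel} as $\omega\to\infty$, put $\xi=(\epsilon/\mu)^{1/4}$ and $a_\pm=\frac12(\xi e^+\pm h^+/\xi)e^{\mp\ri\omega t}$. On $[r_0,R]$,
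\[
a_\pm'=\frac{\xi'}\xi\,e^{\mp2\ri\omega t}a_\mp+O(\omega^{-1})(|a_+|+|a_-|),\qquad|a_+(R)|\to1,\quad a_-(R)\to0 .
\]
By Gronwall's inequality $a_\pm$ and $a_\pm'$ are bounded. One integration by parts then gives $a_\pm=a_\pm(R)+O(\omega^{-1})$, which proves \eqref{eq:travel}. By \eqref{eq:ratio},
\[
\liminf_{\omega\to\infty}N(\omega,R)\ge\frac4\pi\int_{r_0}^Rn=\frac{4R}{\pi\gamma}\big(1-(r_0/R)^\gamma\big).
\]
Take $r_0$ small. For $\gamma_\epsilon=\gamma_\mu=1$ the medium does not depend on $r_0$, and we may let $r_0\to0$.

\smallskip
\emph{Part (iii).} Let $a=\min\{1,-\gamma_\mu\}$, so that $|a|\le1$, $a\ge\gamma_\epsilon$ and $-a\ge\gamma_\mu$. Use \eqref{eq:power} with $r_0=R/2$ and with $(a,-a)$ in place of $(\gamma_\epsilon,\gamma_\mu)$. This medium satisfies \eqref{eq:growth}, and the problem is uniquely solvable by Theorem \ref{thm:range}(i). On $(R/2,R)$ we have $\epsilon\mu r^2=R^2$. So for $\omega=\sqrt\lambda/R$ the coefficient of $e$ in the formula for $J$ in \eqref{eq:ode} vanishes there. Fix $0\ne e\in C_c^\infty(R/2,R)$ and put $h=e'/(\ri\omega\mu)$. Then $K=0$ and $\|J\|_{L^2}=O(1/\omega)$, while $\|E\|_{L^2}$ is independent of $\ell$. Let $\ell\to\infty$. \qed

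\subsection{Proof of Part (iv)}

We build an almost closed cavity with a small hole. A change of variables that preserves rays then sends the walls of the cavity far away, and leaves part of its interior comparatively close to the origin. Fix an integer $\ell\ge7$ and let $\sigma>0$ be small. All constants below are independent of $\sigma$.

\smallskip
\emph{Step 1: the cavity.} Let $D$ be the unit ball centred at $y_0=(\frac12,0,0)$, and let $p=(\frac12,0,1)\in\partial D$. Let $\omega_0$ be a positive zero of the spherical Bessel function $j_\ell$. With $w=y-y_0$, put
\[
\phi=j_\ell(\omega_0|w|)\,|w|^{-\ell}(w_1+\ri w_2)^\ell,\qquad E_0=\nabla\phi\times w,\qquad H_0=\frac{\nabla\times E_0}{\ri\omega_0}.
\]
These smooth fields solve the source-free vacuum equations at frequency $\omega_0$. We have $E_0=0$ on $\partial D$, and $|E_0|+|H_0|\le C|y-p|^{\ell-2}$ near $p$. The third component of $E_0$ is $-\ri\ell\phi$, which does not vanish identically on the segment from $0$ to $p$.

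Let $\Gamma_\sigma=\{y:|\widehat y-\widehat p|<\sigma\}$ and $t=\sigma^{2\ell}$. Define a scalar medium by $\mu^\flat=1$, with $\epsilon^\flat=1$ in $D\cup\Gamma_\sigma$ and $\epsilon^\flat=t^{-2}$ elsewhere. It is monotone.

The ray through $p$ meets $\partial D$ transversally. So there is $C_0$ such that all points of $\Gamma_\sigma$ within distance $t$ of $\partial D$ satisfy $|y-p|<C_0\sigma$. Let $0\le\chi\le1$ vanish for $|y-p|<C_0\sigma$, equal $1$ for $|y-p|>2C_0\sigma$, and satisfy $|\nabla\chi|\le C/\sigma$. Put $\zeta=(1-\dist(y,D)/t)_+$ and
\[
v=(\chi1_DE_0,\ \chi\zeta H_0).
\]
This field is Lipschitz and supported in $B_2$. In $D$ its sources are $\nabla\chi\times H_0$ and $\nabla\chi\times E_0$, whose $L^2$ norms are $O(\sigma^{\ell-3/2})$. Outside $D$ the sources live on a set of volume $O(t)$ on which $\epsilon^\flat=t^{-2}$, and there $|K|\le C$ and $|J|\le C/t$. Their weighted norms are $O(t^{1/2})$. Hence, in the medium $(\epsilon^\flat,\mu^\flat)$,
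\begin{equation}\label{eq:quasi}
\|v\|\le C,\qquad\|(M-\omega_0)v\|\le C\sigma^{\ell-3/2},\qquad\|1_{D\cap\Gamma_{\sigma/2}}v\|\ge c\,\sigma .
\end{equation}

\emph{Step 2: the change of variables.} On the unit sphere let $\psi(\widehat y)=t+(\sigma-|\widehat y-\widehat p|)_+\le1$ and $d=9\psi^{-2}$. The map $\Phi(y)=d(\widehat y)\,y$ is bi-Lipschitz. Its derivative $D\Phi=d\,(I+\widehat y\otimes\nabla_S\log d)$ is constant along rays, and $\det D\Phi=d^3$. By \eqref{eq:push}, the medium $(\Phi_*\epsilon^\flat,\Phi_*\mu^\flat)$ is monotone. Moreover
\[
\frac{|D\Phi|^2}{\det D\Phi}\le\frac{(\psi+2)^2}9\le1\quad\text{in }\Gamma_\sigma,\qquad
\frac{|D\Phi|^2}{\det D\Phi}=\frac{t^2}9\quad\text{outside }\Gamma_\sigma .
\]
So both new coefficients are $\preceq I$. The medium therefore stays monotone when we reset both to $I$ outside $B_{R_1}$, where $R_1=18t^{-2}$. This ball contains $\Phi(B_2)$. From now on $M$, $N$ and the norms refer to the resulting medium.

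On $D\cap\Gamma_{\sigma/2}$ we have $|\Phi(y)|<R:=54\sigma^{-2}$. So the transform $u$ of $v$ satisfies the first two bounds in \eqref{eq:quasi}, and $\|1_{B_R}u\|\ge c\sigma$.

\smallskip
\emph{Step 3: the lower bound.} Let $\Delta=[\omega_0-b,\omega_0+b]$ with $b=C_1\sigma^{\ell-5/2}$. By the spectral theorem, $\|u-1_\Delta(M)u\|\le C\sigma/C_1\le c\sigma/2$ if $C_1$ is large. Therefore $\|1_{B_R}1_\Delta(M)\|\ge c'\sigma$.

By Theorem \ref{thm:range}(i) and (F1), $M$ has no positive eigenvalues. For $g$ vanishing outside $B_R$, Stone's formula gives
\[
\|1_\Delta(M)g\|^2=\lim_{\eta\downarrow0}\frac1\pi\int_\Delta\Im\langle(M-\omega-\ri\eta)^{-1}g,g\rangle\,d\omega\le\frac{2b}\pi\,\sup_{\omega\in\Delta}N(\omega,R)\,\|g\|^2 .
\]
The inequality follows from dominated convergence. Indeed, the integrand converges for each $\omega$ by (F3) in $B_{R_1}$. It is also at most $\eta\|1_{B_{R_1}}(M-\omega+\ri\eta)^{-1}\|^2\|g\|^2$, which is bounded for $\omega\in\Delta$ and $\eta\le1$ by Lemma \ref{lem:dwellA} and \eqref{eq:dwell2} with $W=1_{(0,R_1)}$.

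Comparing the two bounds, we obtain
\[
\sup_{\omega\in\Delta}N(\omega,R)\ge c''\sigma^{9/2-\ell}=c'''R^{(2\ell-9)/4}.
\]
As $\sigma\to0$, $R\to\infty$ and $\Delta$ shrinks to $\omega_0$. Choosing $\ell$ with $(2\ell-9)/4>k$ completes the proof. \qed

\end{document}
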